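\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Str}{\sum_{\rm B-F}}
\newcommand{\Wr}{\mathrm{Wr}}

\begin{document}
\title{World-sheet loop corrections to Langevin diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading finite-coupling correction to the Langevin diffusion coefficients of a heavy quark in planar $\mathcal N=4$ Super Yang-Mills plasma is computed for every velocity. It comes from one-loop fluctuations of the superstring. It has relative order $\lambda^{-1/2}$, so it dominates the curvature corrections to the black brane. The factor $\sqrt\lambda$ is replaced by $\sqrt\lambda-3.63+0.99v^2$ in $\kappa_\perp$ and by $\sqrt\lambda-3.63-0.39v^2$ in $\kappa_\parallel$. The velocity dependence is exact at this order, and the coefficients are expressed through connection constants of two ordinary differential equations. The inequality $\kappa_\parallel\ge\kappa_\perp$ survives, but the two noises no longer share one effective temperature. As a consequence, no classical string in a corrected isotropic metric reproduces the result.
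\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Charm and bottom quarks are produced early in heavy ion collisions and then cross the quark-gluon plasma. Their motion is commonly modelled by a drag force $F$ and by two Langevin coefficients, $\kappa_\perp$ and $\kappa_\parallel$, which measure momentum broadening across and along the velocity $v$. At the temperatures reached in experiments the plasma is strongly coupled, and these quantities are hard to calculate.

The AdS/CFT correspondence \cite{Maldacena} determines them in $\mathcal N=4$ Super Yang-Mills (SYM) theory at infinite 't~Hooft coupling $\lambda$. The trailing string gives $F=\frac\pi2\sqrt\lambda\,T^2\gamma v$, with $\gamma=(1-v^2)^{-1/2}$ \cite{drag}. Its linear fluctuations give $\kappa_\perp=\pi\sqrt\lambda\,T^3\gamma^{1/2}$ and $\kappa_\parallel=\gamma^2\kappa_\perp$ \cite{kappa}. The noise is thermal at the temperature of the world-sheet horizon \cite{stochastic}. This remains true in general backgrounds, where the inequality $\kappa_\parallel\ge\kappa_\perp$ has been studied \cite{Gursoy,Giataganas}. Rajagopal, Scheihing-Hitschfeld and Wiedemann obtained the whole distribution of momentum transfer at leading order in $\sqrt\lambda$ \cite{RSW}.

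Most work on finite coupling keeps the string classical and corrects the metric. The drag force was treated in this way in \cite{dragR}. Zhou and Zhang \cite{ZZ} computed $\kappa_\perp$ and $\kappa_\parallel$ in curvature-squared and Gauss-Bonnet gravity. They found corrections of either sign, and $\kappa_\parallel\ge\kappa_\perp$ in all their examples. As they stress, this is not a prediction for $\mathcal N=4$ SYM, whose metric is first corrected by $\mathcal R^4$ terms at order $\lambda^{-3/2}$.

Quantum fluctuations of the string itself enter earlier, at relative order $\lambda^{-1/2}$. Hou, Liu and Ren pointed this out and derived the fluctuation action in the black brane \cite{HLR}, building on \cite{DGT}. Such corrections have been evaluated for the static potential \cite{potential,DF} and for the light-like loop that defines $\hat q$ \cite{qhat}. We know of no calculation of them for the Langevin coefficients of a moving quark. Here we find
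\begin{equation}\label{main}
\begin{split}
\kappa_\perp&=\pi T^3\gamma^{1/2}\left[\sqrt\lambda-c_0+c_\perp v^2+O(\lambda^{-1/2})\right],\\
\kappa_\parallel&=\pi T^3\gamma^{5/2}\left[\sqrt\lambda-c_0+c_\parallel v^2+O(\lambda^{-1/2})\right]
\end{split}
\end{equation}
for all $0\le v<1$, with $c_0\simeq3.627$, $c_\perp\simeq0.987$ and $c_\parallel\simeq-0.393$. The Einstein relation at $v=0$ ties $c_0$ to the drag force. Our main result is the pair $c_\perp,c_\parallel$, which the drag does not determine. It requires the one-loop determinant to second order in the deformation away from the trailing string.

We take $N_c$ and the quark mass to be infinite, and we adopt two standard prescriptions without rederiving them. Real-time observables are computed on the complex radial contour of \cite{GCL}, which was applied to strings in \cite{SKstring} and to bulk loops in \cite{SKloop}. The determinants are regulated by one frequency cutoff common to all modes, as in \cite{DF}.

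In section \ref{sec2} we construct the saddle points and their fluctuations, reduce the determinant to a finite formula, and test that formula against a known result. In section \ref{sec3} we evaluate it for the plasma and compare with corrected metrics. Section \ref{sec4} is a summary.

\section{One-loop corrections to the momentum transfer of a trailing string}\label{sec2}

\subsection{Stationary strings}

We set the AdS radius and $\pi T$ to one. The string tension is $\sqrt\lambda/2\pi$, and the metric is
\begin{equation}
\dd s_{10}^2=r^2(-f\dd t^2+\dd\vec x^{\,2})+\frac{\dd r^2}{r^2f}+\dd\Omega_5^2,\qquad f=1-r^{-4}.
\end{equation}
Let $\Delta\vec p$ be the momentum given to the plasma in a long time $t$, and write $\langle e^{\vec\xi\cdot\Delta\vec p}\rangle\simeq e^{tK(\vec\xi)}$. At $\vec\xi=0$,
\begin{equation}\label{cumulants}
F=\partial_{\xi_\parallel}K,\qquad \kappa_\parallel=\partial^2_{\xi_\parallel}K,\qquad \kappa_\perp=\partial^2_{\xi_\perp}K,
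\end{equation}
where $\xi_\perp$ is one transverse component. The quantity $e^{tK}$ is a Wilson loop whose two lines lie on the two Schwinger-Keldysh branches, with imaginary separation $i\vec\xi$ \cite{RSW}. The radial coordinate of the dual string runs in from the boundary, once around the world-sheet horizon, and back out. We write $K=K_0+K_1+\dots$ for the classical and one-loop terms.

The saddles are the stationary strings of \cite{RSW}, with $t=\tau+t_0(\sigma)$, $\vec x=\vec v\tau+\vec x_0(\sigma)$ and $r=r(\sigma)$. In conformal gauge the induced metric is $r^2(f-v^2)(-\dd\tau^2+\dd\sigma^2)$, and
\begin{equation}
\partial_\sigma\vec x=-\frac{\vec C}{r^2},\qquad \partial_\sigma t=-\frac{\vec v\cdot\vec C}{r^2f},\qquad
(\partial_\sigma r)^2=r^4f(f-v^2)-fC^2+(\vec v\cdot\vec C)^2 .
\end{equation}
The conserved momentum flux is $\partial K_0/\partial\vec\xi=(\sqrt\lambda/2\pi)\vec C$. At $\vec\xi=0$ the saddle is the trailing string, $\vec C=\gamma\vec v$.

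Take the first axis along $\vec v$ and define
\begin{equation}
N=\mathrm{diag}(\gamma,1,1),\qquad \hat C=N^{-1}\vec C,\qquad \hat\xi=\tfrac2\pi\sqrt\gamma\,N\vec\xi,\qquad M=\vec v\,\vec v^{\,T}-\hat C\hat C^T .
\end{equation}
The matrix $M$ vanishes on the trailing string. Its eigenvalues are $\delta_1$, $\delta_2$ and $\delta_3=0$, with
\begin{equation}
S\equiv\delta_1+\delta_2=v^2-\hat C^2,\qquad P\equiv\delta_1\delta_2=-|\vec v\times\hat C|^2 .
\end{equation}
Put $r=\sqrt\gamma\,y$, $(\tau,\sigma)=\sqrt\gamma\,(\hat\tau,s)$ and $\rho=y^4-1$. Dots and primes denote $\partial_{\hat\tau}$ and $\partial_s$. The induced metric becomes $A(-\dd\hat\tau^2+\dd s^2)$, where
\begin{equation}\label{geometry}
A=\rho/y^2,\qquad \rho'=-4y\sqrt\Pi,\qquad \Pi=(\rho+\delta_1)(\rho+\delta_2).
\end{equation}
For small $\vec\xi$ the contour encloses the three points $\rho=0,-\delta_1,-\delta_2$ and stays away from them.

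Now displace the string by $\delta\vec x(\tau,\sigma)$. The second variation of the Nambu-Goto action has the kinetic matrix
\begin{equation}
r^2\,\mathbf 1+\frac{r^4\vec v\,\vec v^{\,T}-\vec C\vec C^{\,T}}{r^2(f-v^2)}=\gamma NGN,\qquad G=y^2\Big(\mathbf 1+\frac M\rho\Big),
\end{equation}
and the antisymmetric term $(v_iC_j-v_jC_i)\,\partial_\tau\delta x^i\partial_\sigma\delta x^j/(f-v^2)$. Let $\chi_i$ be the components of $\sqrt\gamma N\delta\vec x$ in the eigenbasis of $M$. Up to the tension and a total derivative, the Lagrangian is
\begin{equation}\label{L2}
\frac12\sum_{i=1}^3G_i(\dot\chi_i^2-\chi_i'^2)+\frac{\sqrt{-P}}{\rho}(\dot\chi_1\chi_2'-\dot\chi_2\chi_1'),\qquad G_i=y^2\,\frac{\rho+\delta_i}{\rho}.
\end{equation}

A static solution of (\ref{L2}) has constant $G\chi'$, and it describes a change of the flux. Integrating $\chi'$ along the contour gives the corresponding change in the separation of the two lines:
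\begin{equation}
\frac{\partial\hat\xi}{\partial\hat C}=\oint\frac{\dd\rho}{2\pi i}\,\frac{G^{-1}}{y\sqrt\Pi}=\mathbf 1+\frac34M+\frac38S\,\mathbf 1+O(\delta^2).
\end{equation}
Hence $\hat C=\vec v+\hat\xi+\frac38\hat\xi^2\vec v+\frac34(\vec v\cdot\hat\xi)\hat\xi+O(\xi^3)$. To second order in $\xi$ this gives
\begin{equation}\label{SP}
\begin{gathered}
\sqrt\gamma\,K_0=\frac{\sqrt\lambda}8\big(2\vec v\cdot\hat\xi+\hat\xi^2\big),\\
S=-2\vec v\cdot\hat\xi-\Big(1+\frac34v^2\Big)\hat\xi^2-\frac32(\vec v\cdot\hat\xi)^2,\qquad P=-|\vec v\times\hat\xi|^2 .
\end{gathered}
\end{equation}
The first line reproduces the infinite-coupling values of $F$, $\kappa_\perp$ and $\kappa_\parallel$.

\subsection{Fluctuation operators}

For time dependence $e^{k\hat\tau}$, with $k=-i\omega$, every mode equation can be written as
\begin{equation}\label{ZS}
\psi_1'=-(k-\mathsf a)\psi_1+W_+\psi_2,\qquad \psi_2'=(k-\mathsf a)\psi_2+W_-\psi_1 .
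\end{equation}
To see this for (\ref{L2}), define
\begin{equation}
\phi_i=\sqrt{G_i}\,\chi_i,\qquad W=\mathrm{diag}(W_i),\quad W_i=-\tfrac12(\ln G_i)',\qquad a=\frac{\sqrt P}{y\rho}.
\end{equation}
The equation of motion is $(\partial_s-W)(\partial_s+W)\phi=(k^2-2k\mathsf a)\phi$. Here $\mathsf a=2a\sigma_y$, with the Pauli matrix acting on $i=1,2$, is the connection of the normal bundle. The combinations $\psi_{1,2}=k^{-1}(\partial_s+W)\phi\mp\phi$ obey (\ref{ZS}) with $W_\pm=W\mp\mathsf a$. The five modes on $S^5$ have $\mathsf a=W_\pm=0$.

For a string at a point of $S^5$, the gauge-fixed Green-Schwarz action describes eight world-sheet Majorana fermions of unit mass, coupled to the normal connection in the spinor representation (Sec.~II\,B of \cite{HLR}). After rescaling by $A^{1/4}$ they obey (\ref{ZS}) with $W_+=W_-=\sqrt A$. Four of them have $\mathsf a=a$ and four have $\mathsf a=-a$.

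Let $\Str$ denote the sum over the eight bosons minus the sum over the eight fermions. Then
\begin{equation}\label{sumrule}
\Str\mathsf a^2=0,\qquad \Str W_+W_-=\sum_iW_i^2-8a^2-8A=-\big[\ln(y\sqrt\Pi)\big]'' .
\end{equation}
Indeed, by (\ref{geometry}) both sides of the last equality are $3\Pi/y^6-4\Pi_\rho/y^2+4y^2(\Pi_\rho^2/\Pi-4)$, where $\Pi_\rho=\dd\Pi/\dd\rho$. The first rule makes a common frequency cutoff gauge invariant. The second is the mass sum rule behind the cancellation of the conformal anomaly \cite{DGT,CMZ}.

By the Gel'fand-Yaglom formula,
\begin{equation}\label{K1}
\sqrt\gamma\,K_1=-\frac12\Str I,\qquad I=\int_{-\Lambda}^{\Lambda}\frac{\dd\omega}{2\pi}\ln D .
\end{equation}
Here $D$ is the Wronskian of the solutions of (\ref{ZS}) that are normalizable at the two ends of the contour, divided by $k$ for a boson. All the operators depend on $\vec v$ and $\vec\xi$ only through $S$ and $P$, so the same holds for $\sqrt\gamma K_1$. With (\ref{SP}), this already implies the form (\ref{main}). It remains to find the coefficients of $S$, $S^2$ and $P$, which means working to second order in $\delta_{1,2}$.

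In the coupled block $i=1,2$, the perturbation is a sum of terms proportional to $\mathbf 1$, $(\delta_1-\delta_2)\sigma_z$ and $\sqrt P\sigma_y$. The matrices $\sigma_z$, $\sigma_y$ and $\sigma_z\sigma_y$ are traceless. To second order the block therefore counts as two single-component problems, in which $\sigma_z$ and $\sigma_y$ are independent signs that are averaged over. We average over the sign of the fermion charge too, and denote these averages by $\langle\cdot\rangle$.

\subsection{The frequency integral}

On the annulus that carries the loop of the contour, the coefficients of (\ref{ZS}) can be expanded in powers of $Q=e^{-\Omega s}$, where $\Omega=2\pi/|\oint\dd s|$. Let $\mathsf a_0$ be the constant term of $\mathsf a$. We remove $\mathsf a-\mathsf a_0$ by rescaling $\psi_{1,2}$, which multiplies $W_\pm$ by $\exp[\mp2\int(\mathsf a-\mathsf a_0)\dd s]$. We remove $\mathsf a_0$ by shifting $k$. Every $\ln D$ grows as $2\pi|\omega|/\Omega$, so the shift changes (\ref{K1}) by a multiple of $\Str\mathsf a_0^2=0$.

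For each field we now choose the unit of $s$ so that $z\equiv e^{-2s}$ is $\sqrt Q$ for a fermion and $Q$ for a boson. The value of $I$ in these units must be multiplied by $\Omega/4$ and $\Omega/2$, respectively. Write
\begin{equation}
W_+=\sum_jp_jz^j,\qquad W_-=\sum_jq_jz^j,\qquad x=p_1q_{-1},\qquad \bar x=q_1p_{-1},
\end{equation}
with $j$ odd for fermions. On the trailing string $p_j=q_j$, and only $j\ge1$ occurs. In section \ref{sec3} we verify that $p_{-1},q_{-1}=O(\delta)$, that $p_0,q_0=O(\delta^2)$, and that the harmonics $j\le-2$ are $O(\delta^2)$ with zero average at that order. The last group enters only linearly and can be dropped. We use $[\,\cdot\,]_j$ for the coefficient of $z^js^0$.

Let $\psi^\pm\sim e^{\mp\vartheta s}$ be the Floquet solutions, normalized by $[\ln\psi^+_1]_0=[\ln\psi^-_2]_0=0$. The ratio $w=\psi^+_2/\psi^+_1$ obeys $w'=2kw+W_--W_+w^2$. Hence its harmonics satisfy
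\begin{equation}\label{rec}
w_j=-\frac{q_j-[W_+w^2]_j}{2(k+j)},\qquad \vartheta=k-[W_+w]_0 .
\end{equation}
With $\eta=k-1$, iteration gives the terms that we need:
\begin{equation}\label{w}
\begin{split}
w_{-1}&=q_{-1}\Big[-\frac1{2\eta}+\frac{x}{8\eta^3}+\frac{\bar x}{4\eta^2(k+1)}\Big]+O(\delta^3),\\
w_1&=q_1\Big[-\frac1{2(k+1)}+\frac{x}{4\eta(k+1)^2}+\frac{\bar x}{8(k+1)^3}\Big]+O(\delta^2).
\end{split}
\end{equation}
The ratio $\bar w=\psi^-_1/\psi^-_2$ follows from $w$ by $k\to-k$ and $p\leftrightarrow q$.

Let $n$ be the solution that is normalizable at the boundary $s=s_b$, and let $J_\pm=\Wr(n,\psi^\pm)$ be the Jost functions. Expanding $n$ in $\psi^\pm$ and continuing it around the loop gives, up to a constant factor,
\begin{equation}\label{D}
D=\frac{\Phi(\vartheta)\,J_+J_-}{\Wr(\psi^+,\psi^-)},\qquad \ln\Wr(\psi^+,\psi^-)=[\ln(1-w\bar w)]_0 .
\end{equation}
For a fermion $\Phi=2\cos(\pi\vartheta/2)$, because $z$ changes sign around the loop. For a boson $\Phi=2\sin\pi\vartheta$, and the extra factor $1/k$ is understood. The full $\ln D$ is regular at $k=0$. We may therefore define the integral of each separate factor as the mean over contours passing to the left and to the right of $k=0$.

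We close the contour for $\ln J_\pm$ in the half-plane $\pm\mathrm{Re}\,k>0$, as in the derivation of trace formulae \cite{ZF}. The unperturbed $J_+$ has no zeros for $\mathrm{Re}\,k\ge0$. The reason is that $(|n_2|^2-|n_1|^2)'=2\,\mathrm{Re}\,k\,(|n_1|^2+|n_2|^2)$ forces $|n_2|\ge|n_1|$, whereas $w\to0$ at the horizon. At each order in $\delta$, the only singularities of $\ln J_+$ in this half-plane are thus the poles generated by (\ref{rec}). There are four contributions to $I$.

\emph{(i) The factor $\Phi(k)$ and the arcs at infinity.} The terms linear in $|\omega|$ cancel in $\Str$. Powers of $\omega$ give a constant that is independent of $\xi$ and $T$, which we drop. What remains of $\Phi(k)$, in the original units, is $\int\frac{\dd\omega}{2\pi}\ln(1\mp e^{-4\pi|\omega|/\Omega})$. This is $-\Omega/24$ per boson and $\Omega/48$ per fermion, so it contributes $-\Omega/2$ to $\Str I$.

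At large $k$ we have $(\ln\psi_1^+)'=-k-W_+W_-/2k+\dots$. Near the boundary, $\psi_1^+\propto e^{-ks}[1+1/(2k(s-s_b))]$. Matching the two shows that the $1/k$ term of $\ln(kJ_+)$ is $[\mathcal W]_0/2k$. Here $\mathcal W'=W_+W_-$, and $\mathcal W+1/(s-s_b)$ vanishes at the boundary. The two arcs therefore contribute $[\mathcal W]_0/2$ to $I$, for each of the eleven massive fields. By (\ref{sumrule}), $\Str\mathcal W=-[\ln(y\sqrt\Pi)]'$. There is no integration constant, because $y\sqrt\Pi=(s-s_b)^{-5}[1+O((s-s_b)^4)]$. Since $y\sqrt\Pi$ winds once around the loop, $\Str[\mathcal W]_0=\Omega$.

The arcs thus cancel the term $-\Omega/2$ exactly. In particular $K_1(0)=0$, as unitarity requires.

\emph{(ii) The ratio $\Phi(\vartheta)/\Phi(k)$.} Let $\theta=\vartheta-k=-p_1w_{-1}-p_{-1}w_1$. Expanding to second order and integrating by parts gives $\int\frac{\dd\omega}{2\pi}\,\theta(1-\partial_k\theta)\,\partial_k\ln\Phi(k)$. From (\ref{w}),
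\begin{equation}
\theta(1-\partial_k\theta)=\frac x{2\eta}+\frac{x^2}{8\eta^3}+\frac{\bar x}{2(k+1)}+\frac{\bar x^2}{8(k+1)^3}.
\end{equation}
The contribution is $\frac12(x+\bar x)T_1+\frac18(x^2+\bar x^2)T_3$, where $T_l=\int\frac{\dd\omega}{2\pi}\,\eta^{-l}\partial_k\ln\Phi(k)$. The integral $T_1$ is a standard digamma integral, and $T_3$ follows by summing residues at $k\le0$. With $\ell=\ln(2\Lambda/\Omega)+\gamma_E$,
\begin{equation}\label{T}
\text{fermion: } T_1=-\frac\ell2,\ \ T_3=-\frac{\zeta(3)}8;\qquad
\text{boson: } T_1=\frac12-\ell,\ \ T_3=\frac12-\zeta(3).
\end{equation}

\emph{(iii) The Wronskian.} We need the integral of $[w\bar w+\frac12w^2\bar w^2]_0$. Terms with poles on only one side of the contour decay at least as $k^{-2}$ and integrate to zero. The remainder is
\begin{equation}
x\bar x\int\frac{\dd\omega}{2\pi}\left[\frac{k^2+1}{2(k^2-1)^3}+\frac1{8(k^2-1)^2}\right]=-\frac{x\bar x}{32}.
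\end{equation}

\emph{(iv) The poles of the Jost functions.} The function $J_+$ contributes $-\sum\mathrm{Res}\ln J_+$. For a boson, $w_0$ could have a pole at $k=0$. By (\ref{rec}) its residue is proportional to
\begin{equation}\label{zero}
q_0-\tfrac14\,q_2\,q_{-1}(q_{-1}-p_{-1}),
\end{equation}
and we check below that this averages to zero. The only other pole is at $k=1$.

Put $m=n_1/n_2$, so that $J_+=\pm n_2\psi_1^+(1-mw)$ for every $s$. Near $k=1$ both $m$ and $\ln n_2$ are analytic in $k$. Taking the constant term gives
\begin{equation}
-\mathrm{Res}\ln J_+=\mathrm{Res}\,[mw+\tfrac12m^2w^2+\dots]_0 .
\end{equation}
The equation $m'=-2km+W_+-W_-m^2$ gives $[m]_0=O(\delta^2)$ and $[m]_{-1}=p_{-1}/(2k+2)+O(\delta^2)$. It does not fix the next coefficient, because the homogeneous solution $z^k$ is resonant with $z$. That coefficient carries the information about the boundary condition. We call it
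\begin{equation}
\mm=[m]_1,
\end{equation}
where $m$ is first expanded in $\eta$ and $\delta$. To second order,
\begin{equation}
-\mathrm{Res}\ln J_+=\mathrm{Res}_{\eta=0}\Big(\mm w_{-1}+[m]_{-1}w_1+\tfrac12\mm^2w_{-1}^2+2\mm[m]_{-1}w_1w_{-1}\Big).
\end{equation}
The second term equals $x\bar x/64$. Together with its partner from $J_-$, it cancels contribution (iii).

Inserting (\ref{w}) in the other terms and adding (ii), we obtain $I=E+\bar E$, with
\begin{equation}\label{master}
E=\frac x2T_1+\frac{x^2}8T_3-\frac{q_{-1}}2\,\mm+\frac{\bar xq_{-1}}8\,\partial_k\mm+\frac{q_{-1}^2}4\,\mm\,\partial_k\mm+\frac{xq_{-1}}{16}\,\partial_k^2\mm\ \bigg|_{k=1}.
\end{equation}
Here $\bar E$ is the same expression with $W_+\leftrightarrow W_-$, and we have omitted the terms (i) that cancel in $\Str$. Reversing the charge exchanges $W_+$ and $W_-$, so $\langle I\rangle=2\langle E\rangle$.

\subsection{A test in pure AdS}

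The hyperbolic black brane at temperature $1/2\pi$ is pure AdS. For $v=0$ its contour can be straightened into the strip that computes the cusp anomalous dimension at angle $\varphi$. One finds $\varphi=\pi C(1-\frac54C^2+\dots)$ and $\Omega=2(1+\frac34C^2+\dots)$. The potentials are elliptic functions with nome $u=-\varphi^2/16\pi^2+O(\varphi^6)$.

The fermions and one boson have $W_\pm=\sum_{l\in\mathbb Z}2/\sinh(2s+l\ln u)$, each in its own units. This gives $q_1=4/(1-u)$, $q_{-1}=-uq_1$ and $\mm=-1+O(u^2,u\eta)$. Two more bosons have the same form with $u\to u^2$ and, in units with $\Omega=4$, a shift $k^2\to k^2-64u$. Their unperturbed determinant is proportional to $\sin(\pi k/2)/[k(k^2-4)]$, so the shift adds $16u(\ell-1)-64u^2(\zeta(3)-1)$ to each $I$. In these units (\ref{master}) gives $\Str I=-24u+(136-192\zeta(3))u^2$. The one-loop energy is then
\begin{equation}
\frac\Omega8\Str I=\frac32\,\frac{\varphi^2}{4\pi^2}+\Big(\frac{53}8-3\zeta(3)\Big)\frac{\varphi^4}{16\pi^4}+O(\varphi^6).
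\end{equation}
Both orders agree with Eq.~(6.6) of Drukker and Forini \cite{DF}, who used exact Lam\'e determinants. This example has no normal connection. In the plasma, that part of the calculation is checked by (\ref{sumrule}), by the vanishing of (\ref{zero}) and by the cancellation of $\ell$.

\section{$\mathcal N=4$ Super Yang-Mills plasma}\label{sec3}

\subsection{Expansion near the world-sheet horizon}

Define $y=(1+d)^{-1/4}R$ and $h=R^4-1$, together with
\begin{equation}\label{dDelta}
1+d=\frac1{1-S/2},\qquad \Delta=\tfrac12(1+d)(\delta_1-\delta_2),\qquad \epsilon=\tfrac14\Delta^2,\qquad b^2=d^2-\Delta^2 .
\end{equation}
We absorb a factor $(1+d)^{-1/4}$ into $s$ and $\hat\tau$. It reappears as an overall factor of $K_1$. The background becomes
\begin{equation}
h'=-4R\sqrt{h^2-\Delta^2},\quad A=\frac{h-d}{R^2},\quad G_{1,2}=R^2\frac{h\pm\Delta}{h-d},\quad G_3=R^2,\quad a=\frac b{Rh}+O(bd).
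\end{equation}
Now $\Omega=4+O(\epsilon)$, and we may set $\Omega=4$ because $E=O(\delta)$. The first equation implies $(Q\partial_Q)^2h=h+\frac34h^2-\frac14h^3-\epsilon+\dots$. With a convenient origin for $s$, its solution is
\begin{equation}
h=Q+\frac{Q^2}4+\frac{Q^3}{64}+\dots+\epsilon\Big(\frac1Q-\frac12+O(Q)\Big).
\end{equation}
At $\epsilon=0$ this gives $1/h=1/Q-\frac14+\frac3{64}Q+\dots$ and $1/(Rh)=1/Q-\frac12+\frac{13}{64}Q+\dots$. The connection is removed by the function
\begin{equation}
\Theta=\frac12\int\Big(\frac1{Rh}+\frac12\Big)\frac{\dd Q}Q=-\frac1{2Q}+\frac{13}{128}Q+\dots .
\end{equation}
In the units of each field,
\begin{equation}
\text{fermion: } W_\pm=\sqrt A\,e^{\pm b\Theta};\qquad \text{boson: } W_\pm=(Q\partial_Q\ln G_i\mp a)\,e^{\pm2b\Theta}.
\end{equation}

We expand these expressions and omit second-order terms that are odd in $b$, since they average to zero. For a fermion,
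\begin{equation}
q_{-1}=-\frac{d-b}2+\frac{d^2}{16}-\frac{5\epsilon}8,\qquad q_1=1+\frac{3d-b}{16},\qquad q_{-3}=\frac{b^2-d^2}8+\frac\epsilon2=0 .
\end{equation}
For the bosons $i=1,2$, with $\hat d=d\pm\Delta$,
\begin{equation}
\begin{gathered}
q_{-1}=-(\hat d-b)-\frac\epsilon2,\qquad q_1=\frac12+\frac3{64}(\hat d-b),\qquad q_2=-\frac14+O(\delta),\\
q_0=-\frac{b^2}8,\qquad q_{-2}=b^2-(d^2-\Delta^2)=0 .
\end{gathered}
\end{equation}
The third boson has $q_{-1}=-\epsilon/2$, $q_1=\frac12$ and $q_0=q_{-2}=0$. In each case $p_j$ follows by $b\to-b$. These values confirm the statements used in section \ref{sec2}. In particular (\ref{zero}) averages to $-b^2/8+b^2/8=0$. They also give $\langle x\rangle=-\frac12(d+\frac32\epsilon)$ for a fermion, and $\sum_i\langle x\rangle=-(d+\frac32\epsilon)$ for the three bosons.

Expand the resonant coefficient as
\begin{equation}\label{constants}
\begin{split}
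\text{fermion:}\quad \mm&=\mu+\mu_k\eta+\tfrac12\mu_{kk}\eta^2+\mu_dd+\mu_bb+\dots,\\
\text{boson:}\quad \mm&=\nu+\nu_k\eta+\tfrac12\nu_{kk}\eta^2+\nu_d\hat d+\nu_bb+\dots,
\end{split}
\end{equation}
and abbreviate $\Psi_F=\mu_{kk}+4\mu\mu_k-\frac14\zeta(3)$ and $\Psi_B=\nu_{kk}+8\nu\nu_k-\zeta(3)+\frac12$. Equation (\ref{master}) becomes
\begin{align}
\langle E_F\rangle={}&\frac\ell8\Big(d+\frac{3\epsilon}2\Big)+\mu\Big(\frac d4-\frac{d^2}{32}+\frac{5\epsilon}{16}\Big)+\frac{d^2\mu_d-b^2\mu_b}4+\frac{d^2+b^2}{64}\Psi_F+\frac{\epsilon\mu_k}8,\\
\sum_i\langle E_i\rangle={}&\Big(\frac\ell2-\frac14\Big)\Big(d+\frac{3\epsilon}2\Big)+\nu\Big(d+\frac{3\epsilon}4\Big)+(d^2+4\epsilon)\nu_d-b^2\nu_b+\frac{d^2}8\Psi_B+\epsilon\nu_k .
\end{align}
The cutoff cancels in the total, which is
\begin{equation}\label{total}
(1+d)^{1/4}\sqrt\gamma\,K_1=8\langle E_F\rangle-2\sum_i\langle E_i\rangle=g_1d+g_2d^2+g_3\epsilon .
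\end{equation}
Using $b^2=d^2-4\epsilon$, we find
\begin{equation}\label{g}
\begin{split}
g_1&=\tfrac12+2(\mu-\nu),\\
g_2&=-\tfrac14\mu+2(\mu_d-\mu_b)-2(\nu_d-\nu_b)+\tfrac14(\Psi_F-\Psi_B),\\
g_3&=\tfrac34+\tfrac52\mu-\tfrac32\nu+\mu_k-2\nu_k+8(\mu_b-\nu_d-\nu_b)-\tfrac12\Psi_F .
\end{split}
\end{equation}

By (\ref{dDelta}), $\sqrt\gamma K_1=\frac12g_1S+\frac1{16}(3g_1+4g_2+g_3)S^2-\frac14g_3P$. Inserting (\ref{SP}) gives
\begin{equation}
8\sqrt\gamma\,(K_0+K_1)=(\sqrt\lambda-4g_1)(2\vec v\cdot\hat\xi+\hat\xi^2)+(2g_3-3g_1)v^2\hat\xi^2+8g_2(\vec v\cdot\hat\xi)^2+O(\xi^3).
\end{equation}
Differentiating as in (\ref{cumulants}) and restoring $\pi T$, we arrive at (\ref{main}), with
\begin{equation}\label{c}
c_0=4g_1,\qquad c_\perp=2g_3-3g_1,\qquad c_\parallel=c_\perp+8g_2 .
\end{equation}
The linear term gives $F=\frac\pi2T^2\gamma v(\sqrt\lambda-c_0)$, which we need for the comparison below.

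\subsection{The connection constants}

The ten constants in (\ref{constants}) are pure numbers, defined by the unperturbed equations. Put $U=1/R$, $f=1-U^4$ and $X=(1-U)/(1+U)$, so that $Q=8Xe^{2\arctan X}$. The fermion has $W_\pm=\sqrt f/U$ and $\dd s=\dd U/f$. The boson has $W_\pm=f/2U$ and $\dd s=2\,\dd U/f$.

The normalizable solution is $n_1\propto e^{-ks}\sum_{l\ge1}\alpha_lU^l$, with $\alpha_1=1$ and
\begin{equation}
(l^2-1)\alpha_l=\begin{cases}2k(l-1)\alpha_{l-1}+(l-2)(l-4)\alpha_{l-4}&\text{(fermion)},\\ 4k(l-1)\alpha_{l-1}+(l-3)(l-5)\alpha_{l-4}&\text{(boson)}.\end{cases}
\end{equation}
The solutions $\psi^\pm$ are Frobenius series in $X$. Both kinds of series have unit radius of convergence. If $n\propto\psi^-+\mathcal B\psi^+$, then $\mm=\mathcal B+p_1/2\eta$. We match the series at $U=\frac35$, where $X=\frac14$. For the fermion,
\begin{equation}
\begin{split}
m&=0.662616-0.266743\eta+0.062424\eta^2+\dots,\\
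-2\eta\mathcal B&=1-0.74336\eta+0.38735\eta^2+0.00628\eta^3+\dots .
\end{split}
\end{equation}
For the boson,
\begin{equation}
\begin{split}
m&=0.443378-0.331500\eta+0.163738\eta^2+\dots,\\
-4\eta\mathcal B&=1-0.67319\eta+1.53862\eta^2-0.29832\eta^3+\dots .
\end{split}
\end{equation}
The $\eta^3$ term of $m$ is not needed, because $\eta\psi^-$ is proportional to $\psi^+$ at $\eta=0$. This determines six of the constants.

The other four follow from the first variation of (\ref{ZS}),
\begin{equation}\label{var}
(n_2^2\,\delta m)'=n_2^2\,\delta W_+-n_1^2\,\delta W_--2n_1n_2\,\delta(k-\mathsf a).
\end{equation}
For the $b$ derivatives we apply (\ref{var}) before removing the connection, at fixed $k-\mathsf a_0=1$. We then multiply $m$ by $e^{b\Theta}$ for a fermion and by $e^{2b\Theta}$ for a boson. At $k=1$ we normalize $n$ by $zn_2^2\to1$. With $Y=\mu+s$ for the fermion and $Y=\nu+s/2$ for the boson, the expansions near the horizon are
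\begin{equation}
\begin{aligned}
\text{fermion:}&& zn_2^2&=1-\big(\tfrac12Y+\tfrac18\big)Q+\dots,& m/z&=Y+\big(\tfrac14Y^2+\tfrac18Y+\tfrac1{16}\big)Q+\dots,\\
\text{boson:}&& zn_2^2&=1-\big(\tfrac14Y+\tfrac1{32}\big)Q^2+\dots,& m/z&=Y+\tfrac18Q+\dots .
\end{aligned}
\end{equation}
Integrating (\ref{var}) and extracting $[\delta m]_1$ gives
\begin{equation}
\begin{aligned}
\mu_d&=-\tfrac12\mathcal I_1-\tfrac1{16}\mu-\tfrac1{64},&\qquad \mu_b&=2\mathcal I_2-\tfrac12\mu_k+\tfrac18\mu^2-\tfrac1{16}\mu-\tfrac3{64},\\
\nu_d&=-\mathcal I_3-\tfrac1{16}\nu-\tfrac1{128},& \nu_b&=-\mathcal I_4-\tfrac12\nu_k-\tfrac1{16}\nu-\tfrac{17}{128}.
\end{aligned}
\end{equation}
Each $\mathcal I$ is the finite part $[\int_{s_b}^s(\cdots)\,\dd s]_0$ of an integrand listed in Table \ref{table}.

\begin{table}[h]
\caption{The finite-part integrals. The trapezoidal rule is used with nodes $Q=8e^{\pi/2}4^{-j}$, so the step in $s$ is $\frac12\ln2$ for the fermion (F) and $\ln2$ for the boson (B). The columns $j=1,2,3$ give the integrand. The tail is the finite part of the contribution of the nodes $j\ge4$, summed from the expansion in $Q$.}
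\label{table}
\begin{ruledtabular}
\begin{tabular}{llccccc}
 & integrand & $j=1$ & $j=2$ & $j=3$ & tail & value\\ \hline
$\mathcal I_1$ (F) & $U^3(n_2^2-n_1^2)/\sqrt f$ & 0.00099 & 0.06742 & 0.81608 & $-0.42569$ & $-0.11915$\\
$\mathcal I_2$ (F) & $U^5n_1n_2/f$ & 0.00026 & 0.03442 & 0.61628 & $-0.20231$ & $0.02330$\\
$\mathcal I_3$ (B) & $U^3(n_2^2-n_1^2)/f$ & 0.00106 & 0.10269 & 2.50219 & $-1.91254$ & $-0.10624$\\
$\mathcal I_4$ (B) & $U^5(n_2-n_1)^2/f$ & 0.00003 & 0.01949 & 1.22396 & $-0.87136$ & $-0.00945$
\end{tabular}
\end{ruledtabular}
\end{table}

Altogether,
\begin{equation}
\begin{split}
(\mu,\mu_k,\mu_{kk},\mu_d,\mu_b)&\simeq(0.37168,\,-0.19367,\,-0.00628,\,0.02072,\,0.09060),\\
(\nu,\nu_k,\nu_{kk},\nu_d,\nu_b)&\simeq(0.16830,\,-0.38465,\,0.14916,\,0.08790,\,0.05845).
\end{split}
\end{equation}
Hence $(g_1,g_2,g_3)\simeq(0.9068,\,-0.1726,\,1.8538)$, and
\begin{equation}
c_0\simeq3.627,\qquad c_\perp\simeq0.987,\qquad c_\parallel\simeq-0.393 .
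\end{equation}

Equations (\ref{g}) and (\ref{c}) are exact at one loop. The decimals were obtained by hand from truncated sums, and we have not derived rigorous error bounds for them. They pass two checks. First, (\ref{var}) also gives $\partial_k\mm=-2[\int_{s_b}^sn_1n_2\,\dd s]_0$. With the same nodes this yields $\mu_k=-0.19367$ and $\nu_k=-0.38465$, in agreement with the series matching. Second, doubling the step changes each $\mathcal I$ by less than $10^{-3}$. The error at the step used is far smaller than this, because the integrands are analytic in a strip and are either even in $U$ or $O(U^7)$ at the boundary.

\subsection{Comparison with corrected metrics}

Consider a classical string in any static isotropic black brane. The world-sheet horizon $r_c$ is fixed by $g_{tt}=-v^2g_{xx}$, and \cite{Gursoy,Giataganas,ZZ}
\begin{equation}
F=\frac{v\,g_{xx}}{2\pi\alpha'},\qquad \kappa_\perp=\frac{g_{xx}T_{ws}}{\pi\alpha'},\qquad
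\kappa_\parallel=\frac{T_{ws}}{\pi\alpha'}\,\frac{\partial_r(g_{tt}g_{xx})}{g_{xx}\,\partial_r(g_{tt}/g_{xx})},
\end{equation}
all evaluated at $r_c$. Trading $r_c$ for $v$ gives $\kappa_\perp=2T_{ws}F/v$ and $\kappa_\parallel=2T_{ws}\,\dd F/\dd v$. The two effective temperatures
\begin{equation}
T_\perp\equiv\frac{v\,\kappa_\perp}{2F},\qquad T_\parallel\equiv\frac{\kappa_\parallel}{2\,\dd F/\dd v}
\end{equation}
are therefore equal, whatever higher-derivative terms have corrected the metric. At one string loop we find instead
\begin{equation}
T_\perp\simeq\frac T{\sqrt\gamma}\Big(1+\frac{0.99\,v^2}{\sqrt\lambda}\Big),\qquad
T_\parallel\simeq\frac T{\sqrt\gamma}\Big(1-\frac{0.39\,v^2}{\sqrt\lambda}\Big).
\end{equation}
Both equal $T$ at $v=0$, as the Einstein relation requires, but they differ for a moving quark. No choice of $\mathcal R^2$, Gauss-Bonnet or $\mathcal R^4$ couplings in such a metric can thus reproduce the leading corrections to $F$, $\kappa_\perp$ and $\kappa_\parallel$ together.

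The sign of the correction is also fixed. Since $c_0$ exceeds both $c_\perp$ and $c_\parallel$, both Langevin coefficients lie below their leading-order values at every velocity. Their ratio is
\begin{equation}
\frac{\kappa_\parallel}{\kappa_\perp}=\gamma^2\Big(1+\frac{8g_2v^2}{\sqrt\lambda}+\dots\Big)\simeq1+\gamma^2v^2\Big(1-\frac{1.38}{\sqrt\lambda}\Big).
\end{equation}
It falls below the classical value $\gamma^2$, while $\kappa_\parallel\ge\kappa_\perp$ continues to hold at large $\lambda$.

\section{Summary}\label{sec4}

We have computed the first finite-coupling correction to both Langevin diffusion coefficients of a moving heavy quark in planar $\mathcal N=4$ SYM plasma. The fluctuation operators depend on the velocity and the momentum flux only through two invariants, which makes the relative corrections exactly linear in $v^2$. The frequency integral reduces to data at the lowest Matsubara frequency of each field, Eq.~(\ref{master}). This leads to (\ref{main}), with the coefficients (\ref{g}) and (\ref{c}). The result is ultraviolet finite and satisfies the unitarity condition $K(0)=0$. The same formula reproduces the known one-loop cusp anomalous dimension through fourth order in the angle.

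Unlike the curvature-squared corrections of \cite{ZZ}, the correction found here has no free parameter and a definite sign. At large $\lambda$ it exceeds the $\mathcal R^4$ correction by a factor of order $\lambda$. It also gives the transverse and longitudinal noise different effective temperatures.

The expansion requires $\sqrt\lambda\gg c_0$. For the values $\lambda\sim10$ often used in comparisons with QCD, the one-loop term is as large as the leading one. Equation (\ref{main}) should not be used there without higher orders.

\end{document}
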